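# Quantum-mechanical tunneling to all loops: Airy operators, Stieltjes series and bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the splitting of the two lowest levels of the quartic double-well potential to all orders in the fluctuations around the instanton. The complete fluctuation factor is written in closed form through the largest eigenvalue of the Airy integral operator. We prove that its loop expansion is a Stieltjes series. In particular every correction to the one-loop formula is negative, and the diagonal Padé approximants converge in the cut plane of the coupling. It follows that the successive loop approximations are decreasing upper bounds on the true splitting, up to an order proportional to the instanton action. In this range the error lies between one and three halves times the first omitted term.

## I. Introduction.

The instanton method gives a tunneling amplitude as the exponential of a classical action times a fluctuation factor. The determinant of the gaussian fluctuations is only the first term of this factor. The remaining terms form a divergent series, and the determinant says nothing about the sign or the size of the error made by omitting them.

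The standard test of the method, going back to Polyakov [1], is the hamiltonian

$$H=-\frac12\frac{d^2}{dx^2}+\frac{\omega^2}{8}(x^2-1)^2 .\tag{1}$$

Casahorrán [2] evaluated the determinant with zeta-functions and shape invariance. For the splitting $\Delta=E_1-E_0$ his result is the leading term of

$$\Delta\sim\Delta_1\Big(1-\sum_{k\ge1}\frac{\beta_k}{\omega^k}\Big),\qquad \Delta_1=4\omega\sqrt{\frac{\omega}{\pi}}\;e^{-2\omega/3}.\tag{2}$$

Much is known beyond this term. Such expansions were established rigorously in [3]. Zinn-Justin's quantization condition generates the coefficients [4], and exact WKB analysis justifies that condition and its resummation [5]. The coefficients also follow from ordinary perturbation theory [6], by a relation recently extended to many wells [7]. Feynman diagrams give $\beta_1$ and $\beta_2$ [8], and the dilute gas has been replaced by exact finite-time saddles [9]. The computed $\beta_k$ are positive, although diagrams of both signs occur already at three loops [8]. To our knowledge the sign has not been proved to all orders.

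We prove that the $\beta_k$ are the moments of a positive measure. From this we derive two-sided bounds on $\Delta$ that are uniform in the loop order. Energy levels of anharmonic oscillators are known to have such a Stieltjes property [10]. That proof rests on the sign of the imaginary part of an eigenvalue, whereas the splitting involves the normalization of a complex eigenfunction.

Three of our tools are borrowed: the correspondence between the double well and a radial oscillator [11], the zero-free sectors of Loeffel and Martin [10], and the Tracy–Widom analysis of the Airy operator [12]. The new steps are to express the splitting through that operator, and to control the phase of the normalization integral by trapping a path of steepest descent.

The article is organised in the order of the proof. We first study the radial oscillator, and then construct the fluctuation factor from it. Next we connect this factor with the spectrum of (1). The last section gives the bounds, and two appendices contain the weak-coupling estimates. Throughout, $c$ and $C$ denote positive constants that may change from line to line.

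## II. The radial oscillator of reference.

Let $\lambda=\ell e^{i\theta}$ with $\ell>0$. By the cut plane we mean $|\theta|<\pi$. For complex $\epsilon$, let $h$ be the unique entire solution of

$$-(sh')'+(s+\lambda s^2)h=\epsilon h,\qquad h(0)=1 .\tag{3}$$

With $s=r^2$ this is the s-wave equation of a quartic oscillator in the plane.

We use the standard asymptotic theory of (3) [13]. In the sector $|\arg s+\theta/3|<\pi/3$ there is a solution, holomorphic in $(\lambda,\epsilon)$, with

$$h_\infty(s)\sim s^{-3/4}\exp\Big(-\tfrac23\lambda^{1/2}s^{3/2}-\lambda^{-1/2}s^{1/2}\Big).\tag{4}$$

This formula may be differentiated. It is uniform in closed subsectors and locally uniform in the parameters. Every solution not proportional to $h_\infty$ grows.

We call $(\lambda,\epsilon)$ an eigenpair if $h$ is proportional to $h_\infty$. The eigenpairs are the zeros of the holomorphic function $D(\lambda,\epsilon)=s(hh_\infty'-h'h_\infty)$. At an eigenpair, Green's identity shows that $\partial_\epsilon D$ is a nonzero multiple of

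$$I=\int_{R_\theta}h(s)^2\,ds,\qquad R_\theta=\{\arg s=-\theta/3\}.\tag{5}$$

Our aim in this section is to bound the phase of $I$.

**Rays without zeros.** Take an eigenpair and an angle $\alpha$ with $|\theta-3\alpha|<\pi$. Put $u(t)=h(te^{-i\alpha})$ and $J=t\,\mathrm{Im}(\bar uu')$. Equation (3) gives

$$J'(t)=\Big[-t\sin2\alpha+\ell t^2\sin(\theta-3\alpha)-\mathrm{Im}(e^{-i\alpha}\epsilon)\Big]|u|^2,\qquad J(0)=J(\infty)=0 .\tag{6}$$

If the bracket is strictly increasing, it must change sign exactly once, from negative to positive. Then $J<0$ for all $t>0$. If it is strictly decreasing, it starts positive and $J>0$. In either case $h$ has no zero on the ray.

For $0<\theta<\pi$ we apply this with $\alpha=0$ and $\alpha=\theta/3$. The signs of the bracket at $t=0$ give

$$0<\arg\epsilon<\theta/3 .\tag{7}$$

The signs of $J$ show that the phase of $h$ strictly decreases along the positive axis and strictly increases along $R_\theta$. Negative $\theta$ follows by conjugation, and $\epsilon>0$ when $\theta=0$.

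For every $|\theta|<\pi$ the bracket is also strictly monotone when $\alpha=(\theta\pm\pi)/6$. Hence $h$ has no zero on the boundary of

$$\Sigma_\theta=\{|\arg s+\theta/6|\le\pi/6\}.$$

**Continuation of the ground state.** Call an eigenpair nodeless if $h$ has no zero in $\Sigma_\theta$. Zeros cannot cross the boundary of this sector, and by (4) they cannot enter from infinity. The nodeless eigenpairs are therefore both open and closed among all eigenpairs.

They are also bounded when $\lambda$ stays in a compact subset of the cut plane. Indeed, if $|\epsilon|\to\infty$ then $h(y/\epsilon)$ tends locally uniformly to the Bessel function $J_0(2\sqrt y)$, which has a positive zero $y_0$. By Hurwitz's theorem $h$ has a zero $(y_0+o(1))/\epsilon$, and by (7) this zero lies in $\Sigma_\theta$.

Rouché's theorem now shows that the number of nodeless zeros of $D(\lambda,\cdot)$, counted with multiplicity, is constant in the cut plane. For $\lambda>0$ the problem is self-adjoint and all zeros of $D$ are simple. Each excited state vanishes somewhere on the positive axis. The ground state is positive there, and (6) excludes zeros on the other rays of $\Sigma_0$. The number is thus one.

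The ground state therefore continues holomorphically to the whole cut plane and remains nodeless. From now on $h$, $\epsilon$ and $I$ refer to it.

**The phase of the normalization.** Let $0<\theta<\pi$ and $\Omega=\{-\theta/3<\arg s<0\}$. The function $\log h$, normalized by $\log h(0)=0$, is holomorphic on $\overline\Omega\subset\Sigma_\theta$. Its real part tends to $-\infty$ at infinity. Its imaginary part is strictly negative on one boundary ray and strictly positive on the other.

Follow from the origin the curve on which $\log h$ is real and decreasing. Since $\log h=-\epsilon s+O(s^2)$, the curve starts in the direction $1/\epsilon$, which points into $\Omega$ by (7). It can be continued through any point of $\Omega$; at a critical point we choose one of the descending branches. It cannot reach the boundary rays, where $\log h$ is not real, and it cannot return to the origin.

We thus obtain a path $s(q)\in\Omega$, $0<q<1$, with $h(s(q))^2=q$, which goes to infinity as $q\to0$. By (4) we may deform the contour in (5) to this path and integrate by parts:

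$$I=\int_0^1s(q)\,dq .\tag{8}$$

Since $\Omega$ is a convex cone, $I\in\Omega$. In summary, *the function $M=1/(2I)$ is holomorphic in the cut plane, is positive for $\lambda>0$, and satisfies*

$$0<\arg M(\lambda)<\theta/3\qquad(0<\theta<\pi).\tag{9}$$

## III. The fluctuation factor.

A complete Bernstein function is a function $G$ that is holomorphic in the cut plane, non-negative on the positive axis, and has $\mathrm{Im}\,G\ge0$ in the upper half-plane. Every such function has a representation [14]

$$G(\lambda)=G(0+)+\int_{[0,\infty)}\frac{\lambda\,dm(t)}{1+\lambda t}\tag{10}$$

with a positive measure $m$. Suppose that $G$ has an asymptotic power series at $0+$. Repeated use of monotone convergence then shows that all moments of $m$ are finite, and that the coefficient of $\lambda^k$ is $(-1)^{k-1}\int t^{k-1}dm$.

By (9) this applies to $M$. The appendices show that $M$ has an asymptotic series $1+\frac34\lambda+\dots$, so

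$$M(\lambda)=1+\int\frac{\lambda\,d\nu(t)}{1+\lambda t},\qquad \nu\ge0,\qquad\int d\nu=\frac34 .\tag{11}$$

**The Airy operator.** Put $\Phi(x)=x^3/3-x+2/3$ and

$$K(y)=2\sqrt\pi\,\lambda^{-1/6}e^{2/(3\lambda)}\mathrm{Ai}(\lambda^{-2/3}+\lambda^{1/3}y)=\frac1{i\sqrt{\pi\lambda}}\int e^{\Phi(x)/\lambda-xy}dx .\tag{12}$$

The contour runs from $\infty e^{i(\theta-\pi)/3}$ to $\infty e^{i(\theta+\pi)/3}$.

Since $K''=(1+\lambda y)K$, the operator on the left of (3) acts on $K(s+s')$ in the same way in either variable. This is the commutation found by Tracy and Widom [12]. Integrating by parts twice, we see that the integral of $K(s+s')h(s')$ is an entire solution of the differential equation in (3). Hence

$$\int_{R_\theta}K(s+s')h(s')\,ds'=\kappa(\lambda)\,h(s),\tag{13}$$

where $\kappa=\int_{R_\theta}Kh$ is holomorphic.

For $\lambda>0$ we can use the contour $\mathrm{Re}\,x=1$ in (12). It gives $0<K(y)\le e^{-y}$ for $y\ge0$, and $K(y)\to e^{-y}$ as $\lambda\to0$. Since $h\to e^{-s}$ in $L^2$ (Appendix B), we have $\kappa(0+)=1/2$.

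For $a\ge0$, let $\mu(a)$ be the largest eigenvalue of the operator with kernel $\mathrm{Ai}(a+\rho+\rho')$ on $L^2(0,\infty)$. The kernel is positive, so $\mu$ is simple and is the only eigenvalue with a positive eigenfunction $\varphi$. Taking $\|\varphi\|=1$, we find

$$\mu'=\iint\mathrm{Ai}'(a+\rho+\rho')\varphi(\rho)\varphi(\rho')\,d\rho\,d\rho'=\mu\int\varphi\varphi'\,d\rho=-\tfrac12\mu\,\varphi(0)^2 .\tag{14}$$

This is the lemma of Fuchs, in the form used in [12].

For $\lambda>0$ set $a=\lambda^{-2/3}$ and $\rho=\lambda^{1/3}s$. Then (13) shows that $\varphi$ is proportional to $h$, with

$$\kappa=2\sqrt\pi\,\lambda^{-1/2}e^{2/(3\lambda)}\mu(a),\qquad \varphi(0)^2=2\lambda^{-1/3}M .\tag{15}$$

The first equation also continues $\mu$ to complex $a$. Combining (11), (14) and (15) gives

$$\frac{d\log\kappa}{d\lambda}=\frac2{3\lambda^2}\Big(M-1-\frac34\lambda\Big)=-\frac23\int\frac{t\,d\nu(t)}{1+\lambda t}.\tag{16}$$

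The first equality is the ground-state form of the relation of Álvarez, Dunne and Ünsal [6], here as an identity between functions.

**Positivity.** We define the fluctuation factor by

$$F(\lambda)=\frac1{4\kappa I}=\frac{\lambda^{5/6}e^{-2/(3\lambda)}}{4\sqrt\pi}\,\Big(\frac1\mu\Big)'(\lambda^{-2/3}),\tag{17}$$

where the second form follows from (14) and (15). Integrating (16) from $0$ and continuing analytically, we obtain in the whole cut plane

$$F(\lambda)=M(\lambda)\,\exp\Big[\frac23\int\log(1+\lambda t)\,d\nu(t)\Big].\tag{18}$$

For $0<\theta<\pi$ we have $0\le\arg(1+\lambda t)<\theta$, and $\frac23\nu$ has total mass $\frac12$. Together with (9) this gives

$$0<\arg F(\lambda)<\frac\theta3+\frac\theta2=\frac{5\theta}6 .\tag{19}$$

Thus $F$ is a complete Bernstein function, and so are $\log F$ and $F^p$ for $0<p\le6/5$. By (14) and (17), $F$ grows like a positive multiple of $\lambda^{5/6}$ as $\lambda\to+\infty$. Since (10) permits at most linear growth, the exponent $6/5$ is optimal. The same growth shows that $F$ is not rational.

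Write the asymptotic series of $F$ as $1-\sum_{k\ge1}\beta_k(-\lambda)^k$. The next section shows that these $\beta_k$ are those of (2). From (10) we have our first result.

**Theorem 1.** *There is a positive measure $\sigma$ on $[0,\infty)$, not supported on a finite set, such that*

$$F(\lambda)=1+\int\frac{\lambda\,d\sigma(t)}{1+\lambda t},\qquad \beta_k=\int t^{k-1}d\sigma(t).\tag{20}$$

*In particular $\beta_k>0$ and $\det(\beta_{k+i+j})_{0\le i,j\le n}>0$ for all $k\ge1$ and $n\ge0$.*

Appendix B gives $\beta_k\le C^kk!$, so Carleman's condition holds and the coefficients determine $\sigma$. For such a Stieltjes series the diagonal Padé approximants converge locally uniformly in the cut plane [15], here to $F$. Moreover the series of $(F-1)/\lambda$ has Borel transform $\int e^{-\xi t}d\sigma(t)$, so $F$ is also its Borel sum.

## IV. The double-well potential.

The physical coupling is $\lambda=e^{i\pi}/\omega$. For large $\omega$, Appendix B continues $h$, $\epsilon$ and $F$ to this point. We write $F_\omega$ for the value of $F$ there, and note that $F_\omega\to1$. Define

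$$f(x)=\int_{R_\pi}e^{-xs}h(s)\,ds,\qquad \psi(x)=e^{-\omega\Phi(x)/2}f(x).\tag{21}$$

Both functions are entire by (4). Integration by parts turns (3) into

$$-\omega^{-1}f''+(x^2-1)f'+xf=\epsilon f,$$

which is equivalent to $H\psi=E_*\psi$ with $E_*=\omega\epsilon/2$.

Fix a small $\eta>0$. The decay estimate (B5) gives, uniformly for large $\omega$,

$$|f(x)|+|f'(x)|\le\int_{R_\pi}(1+|s|)\,|e^{-xs}h|\,|ds|\le C\quad\text{if }\ \mathrm{Re}(e^{-i\pi/3}x)\ge-\frac{1-\eta}2 .\tag{22}$$

**Two exact identities.** A tilde will denote reflection, $\tilde\psi(x)=\psi(-x)$. Since $\Phi(x)+\Phi(-x)=4/3$, the constant Wronskian $W=\psi\tilde\psi'-\psi'\tilde\psi$ equals

$$e^{-2\omega/3}\big[\omega(x^2-1)f(x)f(-x)-f(x)f'(-x)-f'(x)f(-x)\big].$$

On the line $x\in e^{-i\pi/6}\mathbb R$ the product $xs$ in (21) is imaginary. The Riemann–Lebesgue lemma then gives $f'\to0$ and $xf=1+\int e^{-xs}h'ds\to1$ at both ends of that line. Hence

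$$W=-\omega e^{-2\omega/3}.\tag{23}$$

Let $x_0=-1+\eta$. Let $\Gamma$ come in from infinity along $x=x_0+ye^{2\pi i/3}$, $y\ge0$, and then follow the real axis to $+\infty$. The bound (22) holds on $\Gamma$. On the complex part of the contour,

$$\mathrm{Re}\,\Phi=\Phi(x_0)+\eta\Big(1-\frac\eta2\Big)y+\frac{1-\eta}2y^2+\frac{y^3}3\ \ge\ \frac43-\eta^2+\frac{y^3}3 .\tag{24}$$

At $\theta=\pi$, formula (12) reads $\int_\Gamma e^{-\omega\Phi-xy}dx=\sqrt{\pi/\omega}\,K(y)$. By (22) and (24) we may interchange the integrations in $\int_\Gamma\psi^2dx$. Then (13) gives

$$N=\int_\Gamma\psi^2dx=\sqrt{\frac\pi\omega}\;\kappa I=\sqrt{\frac\pi\omega}\,\frac1{4F_\omega}.\tag{25}$$

**The two lowest levels.** We now use the interaction-matrix argument of [3]. Take a smooth $\chi$ equal to $0$ for $x\le-1+\eta$ and to $1$ for $x\ge-1+2\eta$. Put

$$\phi=\chi\psi,\qquad r=(H-E_*)\phi=-\tfrac12\chi''\psi-\chi'\psi',\qquad \delta=\omega e^{-(2/3-2\eta^2)\omega}.$$

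On the support of $\chi'$ we have $\Phi\ge4/3-4\eta^2$, so $\psi$ and $r$ are $O(\delta)$ there. From (22) and (24),

$$\int\phi^2=N+O(\delta^2),\qquad\int\phi\tilde\phi=O(e^{-2\omega/3}),\qquad\int\phi r=O(\delta^2).\tag{26}$$

One integration by parts gives

$$\int\tilde\phi\,r=\frac12\int\chi'\,(\psi\tilde\psi'-\psi'\tilde\psi)=\frac W2 .\tag{27}$$

By the harmonic approximation [16], $E_0$ and $E_1$ are $\omega/2+o(\omega)$, and all other levels exceed $\omega$ when $\omega$ is large. Set $\phi_\pm=\phi\pm\tilde\phi$, $r_\pm=r\pm\tilde r$, $E_+=E_0$ and $E_-=E_1$.

Let $\phi_\pm^\perp$ be the part of $\phi_\pm$ orthogonal to the real eigenfunction with energy $E_\pm$. By parity and the spectral gap, $\|\phi_\pm^\perp\|\le C\delta/\omega$. Therefore

$$\int\phi_\pm r_\pm+(E_*-E_\pm)\int\phi_\pm^2=\int\phi_\pm^\perp(H-E_\pm)\phi_\pm^\perp=O(\delta^2).$$

Inserting (26) and (27), we obtain

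$$E_\pm=E_*\pm\frac W{2N}+O(\omega^{1/2}\delta^2).$$

By (23) and (25), $-W/N=\Delta_1F_\omega$. Since $\eta$ is arbitrarily small, we have proved the following formula.

**Theorem 2.** *For every $b<2/3$, as $\omega\to\infty$,*

$$\Delta=\Delta_1F_\omega\big[1+O(e^{-b\omega})\big]=\frac{\omega^{2/3}}\pi\,\Big|\Big(\frac1\mu\Big)'\big(\omega^{2/3}e^{-2\pi i/3}\big)\Big|\,\big[1+O(e^{-b\omega})\big].\tag{28}$$

Together with (B4), this proves (2) with the coefficients (20). Replacing $F_\omega$ by $1$ gives the result of [2].

## V. The loop approximations.

It remains to turn Theorem 1 into bounds on $\Delta$. As moments, the $\beta_k$ have increasing ratios $\beta_{k+1}/\beta_k$. With the values (A4) this gives

$$\beta_i\beta_j\le\beta_1\beta_{i+j-1}\le\frac{\beta_1^2}{\beta_2}\,\beta_{i+j}<2\beta_{i+j}.\tag{29}$$

Consider $1/F=(2I)(2\kappa)$ as a series in $z=-\lambda$. By (16) the coefficients of $2\kappa$ are non-negative, and by (A5) those of $2I$ are at least $k!/8^k$. On the other hand, the coefficient of $z^k$ in $(1-\sum\beta_jz^j)^{-1}$ is a sum of $2^{k-1}$ products, each at most $2^{k-1}\beta_k$ by (29). Hence

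$$32^{-k}k!\le\beta_k\le C^kk!.\tag{30}$$

Since $(\beta_{k+1}/\beta_k)^k\le\beta_{2k}/\beta_k$, there is a constant $C_1$ with

$$\beta_{k+1}\le C_1k\,\beta_k .\tag{31}$$

Put $\tau_k=\beta_k\omega^{-k}$ and $n=\lfloor c_1\omega\rfloor$, with $c_1\le1/(4C_1)$. Then $\tau_{k+1}\le\tau_k/4$ for $k\le n$. If $c_1$ is small enough, (28) and (B4) give a constant $c_2>0$ such that, for large $\omega$,

$$\Big|\frac\Delta{\Delta_1}-1+\sum_{1\le k<n}\tau_k\Big|\le e^{-c_2\omega}.\tag{32}$$

By (30), $\tau_k\ge(k/32e\omega)^k$. Choose $c_0<c_1/2$ so small that $2c_0\log(16e/c_0)<c_2$. Then $\tau_{L+1}\ge2e^{-c_2\omega}$ for large $\omega$ and all $L\le c_0\omega$. The terms of (32) with $L<k<n$ have a sum between $\tau_{L+1}$ and $\frac43\tau_{L+1}$. Consequently

$$\tfrac12\tau_{L+1}\ \le\ 1-\sum_{k=1}^{L}\tau_k-\frac\Delta{\Delta_1}\ \le\ 2\tau_{L+1}.$$

One more use of (31) gives the final result.

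**Theorem 3.** *There are positive constants $c_0$, $C_1$ and $\omega_0$ such that, for all $\omega\ge\omega_0$ and all integers $1\le L\le c_0\omega$,*

$$E_1-E_0=4\omega\sqrt{\frac\omega\pi}\,e^{-2\omega/3}\Big(1-\sum_{k=1}^{L-1}\frac{\beta_k}{\omega^k}-\vartheta\,\frac{\beta_L}{\omega^L}\Big),\qquad 1<\vartheta\le1+\frac{2C_1L}\omega\le\frac32 .\tag{33}$$

*In this range the $L$-loop approximations are strictly decreasing upper bounds on the splitting.*

We have not evaluated the constants in Theorem 3. The restriction to the lowest doublet is essential for the sign. For the next doublet the known expansions [4, 6] give the factor $1-\frac{347}{48\omega}+\frac{5317}{4608\omega^2}+\dots$, whose second correction is positive.

## Appendix A.

Here we construct the formal ground state of (3) and bound its coefficients. Put $z=-\lambda$ and

$$h=e^{-s}p,\qquad p=\exp\int_0^sw,\qquad w=\sum_{k\ge1}z^kw_k(s),\qquad \epsilon=1-\sum_{k\ge1}\epsilon_kz^k .$$

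Then $2sw-(sw)'-sw^2-zs^2=\epsilon-1$. Writing $w_k=\sum_{n=0}^kw_{k,n}s^n$, we obtain

$$2w_{k,n}=(n+2)w_{k,n+1}+\sum_{0<j<k}\sum_mw_{j,m}w_{k-j,n-m}+\delta_{k1}\delta_{n1},\qquad\epsilon_k=w_{k,0}.\tag{A1}$$

This is solved downwards in $n$, and all its coefficients are non-negative rational numbers. The first polynomials are

$$w_1=\frac{1+s}2,\qquad w_2=\frac{9+7s+2s^2}{16},\qquad w_3=\frac{89+71s+26s^2+4s^3}{64}.\tag{A2}$$

Integrating $2e^{-2s}p^2$ term by term gives

$$2I\sim\sum_kI_kz^k=1+\tfrac34z+\tfrac{53}{32}z^2+\tfrac{681}{128}z^3+\dots,\qquad M\sim1-\tfrac34z-\tfrac{35}{32}z^2-\tfrac{417}{128}z^3-\dots\tag{A3}$$

By (16), $\log2\kappa\sim\frac{35}{48}z+\frac{139}{128}z^2+\dots$. Hence

$$\beta_1=\frac{71}{48},\qquad\beta_2=\frac{6299}{4608}.\tag{A4}$$

In terms of the action $S=2\omega/3$, these are the known corrections $-71/(72S)$ and $-6299/(10368S^2)$ [4, 8].

The series $p^2$ dominates $\exp(zs^2/2)$ coefficient by coefficient, so

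$$I_k\ge\frac{(2k)!}{8^kk!}\ge\frac{k!}{8^k}.\tag{A5}$$

For an upper bound write $p=\sum z^kp_k$ and $p_k=\sum_nq_{k,n}s^n/n!$. Then $q_{k,n}\ge0$ and $\deg p_k\le2k$, while $p_k(0)=0$ and $\epsilon_k=q_{k,1}$ for $k\ge1$. Equation (3) becomes

$$2sp_k'-(sp_k')'=s^2p_{k-1}-\sum_{j=1}^k\epsilon_jp_{k-j}.$$

Dropping the last sum gives, for $n\ge1$,

$$2n\,q_{k,n}\le(n+1)q_{k,n+1}+n(n-1)q_{k-1,n-2}.$$

Let $Q_k=\sum_n(n+1)q_{k,n}$. Summing over $n$ yields $\sum_nnq_{k,n}\le2kQ_{k-1}$, and hence $Q_k\le4kQ_{k-1}$. Therefore

$$\epsilon_k\le Q_k\le4^kk!.\tag{A6}$$

## Appendix B.

Here we justify the weak-coupling expansions uniformly for $|\theta|\le5\pi/4$, which includes the physical ray. The method is the perturbation theory of complex-scaled oscillators [10].

Put $\gamma=\theta/3$ and $s=te^{-i\gamma}$. The operator in (3) becomes

$$T=e^{i\gamma}\Big(-\frac d{dt}\,t\,\frac d{dt}+\ell t^2\Big)+e^{-i\gamma}t\tag{B1}$$

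on $L^2(0,\infty)$, defined by its sectorial form. The real part of this form is $\cos\gamma\int[t|u'|^2+(t+\ell t^2)|u|^2]\,dt$, and $\cos\gamma>1/4$. At $\ell=0$ we obtain a dilated harmonic oscillator $T_0$, with simple eigenvalues $1,3,5,\dots$.

**Stability of the eigenvalue.** The form bounds $\sqrt\ell\,t\,(T^*)^{-1}$ uniformly. The inequality $\mathrm{Re}\langle tu,T_0u\rangle\ge\frac14\|tu\|^2-\|u\|^2$ bounds $tT_0^{-1}$. The resolvent identity thus gives $\|T^{-1}-T_0^{-1}\|\le C\sqrt\ell$.

For small $\ell$, the resolvent of $T$ is therefore uniformly bounded on the circle of radius $1$ about $1$. The corresponding spectral projection $\Pi$ has rank one. At $\theta=0$ the enclosed eigenvalue is the ground-state energy. As $\epsilon(\lambda)$ cannot cross the circle, the enclosed eigenvalue agrees with it in the cut plane and extends it continuously.

**The remainder.** Let $h_L$ and $\epsilon^{(L)}$ be the series of Appendix A truncated to $k<L$. On $R_\theta$ we have $\|s^ne^{-s}\|\le C^{n+1}n!$. By (A6), the norms of $e^{-s}p_k$ and $s^2e^{-s}p_k$ are at most $C^{k+1}k!$.

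The residual $r_L=(T-\epsilon^{(L)})h_L$ consists of $-z^Ls^2e^{-s}p_{L-1}$ and the terms $z^{j+k}\epsilon_je^{-s}p_k$ with $j,k<L\le j+k$. Hence

$$\|r_L\|\le(C\ell)^LL!\qquad(1\le L\le c/\ell).\tag{B2}$$

The reduced resolvent is bounded inside the circle, by the maximum principle. So $v=(1-\Pi)h_L$ satisfies $\|v\|+\|Tv\|\le C\|r_L\|$. Since the differential part of $T$ is a radial Laplacian in the plane, local elliptic regularity also gives $|v(0)|\le C\|r_L\|$. Now $\Pi h_L=(1-v(0))h$, and therefore

$$\|h-h_L\|+\Big|2I-\sum_{k<L}I_kz^k\Big|\le(C\ell)^LL!.\tag{B3}$$

After enlarging $C$, the coefficient bounds make this true also for $L>c/\ell$. In particular $I\ne0$, so the zero of $D$ is simple and the extension is holomorphic.

Estimate (B3) says that $I$ has an asymptotic expansion of Gevrey order one. Such expansions are preserved by products, reciprocals, exponentials, integration, and division by $\lambda$ when the constant term vanishes [17]. From (16) and $F=M/(2\kappa)$ we conclude that, for small $\ell$ and $|\theta|\le\pi$,

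$$|\beta_k|\le C^kk!,\qquad\Big|F(\lambda)-1+\sum_{1\le k<L}\beta_kz^k\Big|\le(C\ell)^LL!\quad(L\ge1).\tag{B4}$$

**Uniform decay.** Take $\theta=\pi$ and $0<d<1/2$. Let $u(t)=h(te^{-i\pi/3})$, $g=e^{d\min(t,R)}$, $U=gu$ and $j=g'/g\le d$. The kinetic term contributes to $\mathrm{Re}\langle g^2u,Tu\rangle$ the amount

$$\int t\Big[\tfrac12\big(|U'|^2-j^2|U|^2\big)-\sqrt3\,j\,\mathrm{Im}(\bar UU')\Big]dt\ \ge\ -2d^2\int t|U|^2dt .$$

Since $\mathrm{Re}\,\epsilon\le2$, it follows that $(\frac12-2d^2)\int t|U|^2\le2\int|U|^2$. At least half of $\int|U|^2$ therefore comes from $t\le4/(\frac12-2d^2)$, where $g$ is bounded independently of $R$. By (B3), $\|u\|\le C$. Letting $R\to\infty$, we obtain, uniformly for large $\omega$,

$$\int_0^\infty e^{2dt}\,|h(te^{-i\pi/3})|^2dt\le C_d .\tag{B5}$$

Choosing $d>(1-\eta)/2$ and applying the Cauchy–Schwarz inequality gives (22).
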